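\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Decision Problem for Quantum Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inequalities between homomorphism densities cannot be decided by an algorithm. We determine exactly where this phenomenon begins for multigraphs, in terms of the underlying simple graphs. Nonnegativity of quantum multigraphs is undecidable already on three vertices, and also when the underlying graphs have at most two edges. It is decidable if they are all stars or all matchings, and these cases cover every class closed under subgraphs. As a consequence, no algorithm decides the quadratic inequalities satisfied by the color degrees of edge-colored complete graphs.
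\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A {\it weighted graph} consists of a finite probability space $(V,\mu)$ and a symmetric function $W\colon V\times V\to\R$. Let $F$ be a finite loopless multigraph with $m_{ij}$ edges between the vertices $i$ and $j$. Its {\it homomorphism density} in $W$ is
$$t(F,W)=\E\prod_{i<j}W(u_i,u_j)^{m_{ij}}.$$
Here and below, $u_1,u_2,\ldots$ are independent random vertices with law $\mu$, and $0^0=1$. A multigraph $G$ becomes a weighted graph if we take the uniform measure and use the edge multiplicities as weights.

Isolated vertices of $F$ do not affect its density, and we ignore them throughout. We write $F$ as the monomial $\prod z_{ij}^{m_{ij}}$, where $z_{ij}=z_{ji}$. The {\it support} of $F$ is the simple graph formed by the pairs with $m_{ij}>0$.

\begin{definition}
(1) A {\it quantum multigraph} is a real linear combination $a=\sum c_iF_i$ of isomorphism classes of multigraphs. It is {\it rational} if all $c_i$ are. It is {\it supported in} a class $\K$ of simple graphs if the support of each $F_i$ lies in $\K$.

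(2) We call $a$ {\it nonnegative} if $t(a,W):=\sum c_i\,t(F_i,W)\geq0$ for every weighted graph $W$.

(3) Two multigraphs, each with $k$ vertices labeled $1,\ldots,k$, are multiplied by gluing them along equal labels and keeping all edges. We call $a$ a {\it sum of squares} if it is obtained by forgetting the labels in some $g_1^2+\cdots+g_r^2$, where the $g_i$ are linear combinations of $k$-labeled multigraphs.
\end{definition}

Sums of squares are nonnegative, as one sees by conditioning on the images of the labeled vertices.

\begin{example}\label{first}
(1) The quantum multigraph $z_{12}^2-2z_{12}z_{13}+z_{12}z_{34}$ is obtained from $\frac14(z_{12}-z_{23}+z_{34}-z_{41})^2$ by forgetting the labels. All its supports have at most two edges.

(2) Every polynomial $p(z_{12},z_{13},z_{23})$ is a quantum multigraph on three vertices. Netzer and Thom \cite{neth} show that the Robinson polynomial gives one that is nonnegative but not a sum of squares.
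\end{example}

Lov\'asz \cite{loprob} asked which density inequalities are valid, and whether all of them have a certificate made of sums of squares. Certificates with an arbitrarily small error do exist. This was proved by Lov\'asz and Szegedy \cite{lose} for simple graphs, and by Netzer and Thom \cite{neth} for multigraphs. Exact certificates cannot exist in general, since Hatami and Norine \cite{hano} showed that validity is undecidable. Their theorem has been extended to weighted graphs \cite{brw} and to tournaments \cite{clmw}, and there are recent undecidability results for hypergraph Tur\'an densities \cite{lili} and for the comparison of two homomorphism counts \cite{bag}.

The reductions in \cite{hano,brw,clmw} encode a Diophantine equation in large graphs. They say nothing about inequalities with a small underlying graph, such as the three-vertex examples of \cite{neth}, for which one could still hope for an exact Positivstellensatz. Our main result rules this out.

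\begin{theorem}\label{main}
Let $N$ be a recursively enumerable set of positive integers. Let $\K$ be either the class of graphs with at most two edges, or the class of graphs with at most three vertices. Then there are an integer $d$ and rational quantum multigraphs $a,b$, supported in $\K$, such that
$$a_n:=n^2a+nb+1$$
has the following properties for every integer $n\geq1$.
\begin{itemize}
\item[(1)] If $n\notin N$, then $a_n$ is nonnegative.
\item[(2)] If $n\in N$, then $t(a_n,G)<0$ for some multigraph $G$ with edge multiplicities at most $d$.
\end{itemize}
\end{theorem}

Taking $N$ non-recursive, we get an undecidable family of inequalities that involves one fixed finite list of multigraphs. It makes no difference whether one tests on all weighted graphs, on all multigraphs, or on multigraphs with multiplicities at most $d$. The two classes in Theorem \ref{main} are the only minimal ones, and we obtain a complete classification.

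\begin{theorem}\label{class}
Let $\K$ be a class of simple graphs that is closed under taking subgraphs. The following are equivalent.
\begin{itemize}
\item[(a)] All graphs in $\K$ are stars, or all graphs in $\K$ are matchings.
\item[(b)] Nonnegativity is decidable for rational quantum multigraphs supported in $\K$.
\item[(c)] For all multigraphs $F_1,\ldots,F_r$ with supports in $\K$, the cone of those $c\in\R^r$ for which $\sum c_iF_i$ is nonnegative is semialgebraic.
\end{itemize}
Moreover, all nonnegative quantum multigraphs supported in $\K$ are sums of squares if and only if every graph in $\K$ has at most one edge.
\end{theorem}

The core of the argument is a statement about edge-colored complete graphs, proved in Section \ref{colored}. From \cite{hano} we take the plan of reducing from Hilbert's tenth problem, by penalizing densities that are not reciprocals of integers. The new point is that integrality, multiplication, and even the partition of the vertex set on which they rely can all be enforced by looking at two edges at a time, or at three vertices at a time. In Section \ref{multi} we pass from colors to polynomials and prove both theorems.

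\section{Colored graphs}\label{colored}

Let $C$ be a finite set. A {\it colored graph} $\Gamma$ is a finite probability space $(V,\mu)$ with a symmetric map $c\colon V\times V\to C$. We put $c_{ij}=c(u_i,u_j)$. For $B\subseteq C$ we define
$$\deg_B(u)=\mu\{v\mid c(u,v)\in B\},\qquad e_B=\Prob(c_{12}\in B).$$
We use three kinds of functions of $\Gamma$, where $\varphi,\varphi'$ are arbitrary maps with rational values:
\begin{itemize}
\item a {\it cherry functional} has the form $\E\,\varphi(c_{12},c_{13})$;
\item a {\it two-edge functional} has the form $\E\,\varphi(c_{12},c_{13})+\E\,\varphi'(c_{12},c_{34})$;
\item a {\it triangle functional} has the form $\E\,\varphi(c_{12},c_{13},c_{23})$.
\end{itemize}
The cherry functionals are the expectations of rational polynomials of degree at most two in the numbers $\deg_B(u_1)$. They belong to both other kinds.

The {\it distance} of two colorings $c,c'$ of the same space is $\Prob(c_{12}\neq c'_{12})$. Every functional above is Lipschitz for this distance, with a constant independent of $(V,\mu)$.

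\begin{theorem}\label{maincol}
Let $N$ be a recursively enumerable set of positive integers. There are a finite set $C$ and two-edge functionals $f,g$ such that $f_n:=f+g/n+1/n^2$ satisfies the following. If $n\notin N$, then $f_n\geq0$ on all colored graphs. If $n\in N$, then $f_n<0$ on some colored graph with rational vertex weights. The same holds with triangle functionals in place of two-edge functionals.
\end{theorem}

Integers enter the proof through the fact that an equivalence relation whose classes all have measure $s$ has $1/s$ classes. We need a stable, tripartite version of this.

\begin{lemma}\label{integer}
Let $V_0,V_1,V_2$ be finite probability spaces. For $j\neq l$ let $T_{jl}\colon V_j\times V_l\to\{0,1\}$ be given, with $T_{lj}(v,u)=T_{jl}(u,v)$. Let $0<s\leq 1$ and $\eta\geq0$. Assume that
$$\E_u\big|\E_v T_{jl}(u,v)-s\big|\leq\eta\qquad\mbox{for all } j\neq l,$$
and that at a random point of $V_0\times V_1\times V_2$, exactly two of $T_{01},T_{12},T_{20}$ equal $1$ with probability at most $\eta$. Then $|s-1/n|\leq20\sqrt\eta/s^5$ for some integer $n\geq1$.
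\end{lemma}

\begin{proof}
We compose kernels as integral operators. Let $j,l,m$ be distinct. The products $T_{jl}(u,v)T_{lm}(v,w)$ and $T_{jl}(u,v)T_{jm}(u,w)$ differ only if exactly two of the three values are $1$. Averaging over $v$ gives
$$\|T_{jl}T_{lm}-sT_{jm}\|_1\leq2\eta,$$
where $\|\cdot\|_1$ is the $L^1$-norm of a kernel. Composition with a kernel bounded by $1$ does not increase this norm.

Put $T=T_{01}$ and $U=T_{01}T_{10}T_{02}T_{21}$. Applying the estimate to the last two factors gives $\|U-sTT^*T\|_1\leq2\eta$. Applying it successively to $T_{10}T_{02}$, $T_{01}T_{12}$ and $T_{02}T_{21}$ gives $\|U-s^3T\|_1\leq6\eta$. The kernel $TT^*T-s^2T$ is bounded by $1$, so
$$\|TT^*T-s^2T\|_2^2\leq8\eta/s.$$
Write the squared singular values of $T$ as $s^2\lambda_r$. Their sum is $\E\,T$. With $\theta=8\eta/s^7$ we therefore have
$$\sum_r\lambda_r(\lambda_r-1)^2\leq\theta,\qquad\Big|\sum_r\lambda_r-\frac1s\Big|\leq\frac\eta{s^2}\leq\theta.$$
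The $\lambda_r$ below $1/2$ sum to at most $4\theta$. Let $n'$ be the number of the others. Then $n'\leq2/s^2$, and by Cauchy--Schwarz their sum differs from $n'$ by at most $\sqrt{2\theta n'}\leq2\sqrt\theta/s$.

If $\theta\leq1$, the distance from $1/s$ to the nearest integer $n$ is thus at most $7\sqrt\theta/s\leq20\sqrt\eta/s^5$. For $\theta>1$ this bound is trivial. Finally $n\geq1$, and so $|s-1/n|\leq|n-1/s|$.
\end{proof}

We now choose the colors. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, there is a polynomial $q\in\Z[\xi_0,\ldots,\xi_k]$ such that $n\in N$ if and only if $q(n,n_1,\ldots,n_k)=0$ for some positive integers $n_1,\ldots,n_k$. Let $D\geq1$ bound the degree of $q$ in each variable, and set $L=2D+14$. Let $\M$ be the set of monomials of degree at most $L$ in each variable, including the monomial $1$. Put
$$Q=\sum_{m\in\M}Q_m\,m:=(\xi_0\cdots\xi_k)^D\,q(1/\xi_0,\ldots,1/\xi_k),\qquad m_*=(\xi_0\cdots\xi_k)^L.$$

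The set $\T$ of {\it types} consists of a symbol $S_m$ for each $m\in\M$ and three further symbols $S_0,A_1,A_2$. We write $A_0=S_1$, read the index of $A_j$ modulo $3$, and set $\kappa=1/|\T|<1/2$. We regard the types as the standard orthonormal basis of $\R^\T$. A color is a pair $(z,o)$, where
$$z=X+Y\ \mbox{ with } X,Y\in\T,\qquad o=(o_0,\ldots,o_k)\in\{-1,0,1\}^{k+1}.$$
A colored graph is {\it typed} if there is a map $\tau\colon V\to\T$ with $z(u,v)=\tau(u)+\tau(v)$ for all $u,v$. In this case we identify a type $X$ with the set $\tau^{-1}(X)$, and we put
$$y_m=\mu(S_m)/\kappa,\qquad x_i=y_{\xi_i}.$$

Call a function on typed graphs {\it admissible} if it is the restriction of a two-edge functional and also the restriction of a triangle functional. The following functions are admissible.
\begin{itemize}
\item Every cherry functional.
\item Every product $\mu(X)e_B$. Indeed, it is the expectation of $\one(c_{12}\in B)$ times $\frac12\langle z_{34},X\rangle$, and also of $\one(c_{12}\in B)$ times $\frac12\langle z_{13}+z_{23}-z_{12},X\rangle$. In this section $z_{ij}$ stands for $z(u_i,u_j)$.
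\item Every rational polynomial of degree at most three in the numbers $\mu(X)$. This follows from the previous item, since $\mu(Y)\mu(Z)$ is a rational multiple of some $e_B$ and $\sum_X\mu(X)=1$.
\end{itemize}

We need two families of nonnegative admissible functions. The first prescribes degrees. Let $\deg_{i,Y}(u)=\mu\{v\in Y\mid o_i(u,v)=0\}$. For types $X\neq Y$ and $m,m'\in\M$ define
$$R_i(X,Y;m,m')=\int_X(\deg_{i,Y}-\kappa y_m)^2\,d\mu+\int_Y(\deg_{i,X}-\kappa y_{m'})^2\,d\mu.$$
If $B$ is the set of colors with $z=X+Y$ and $o_i=0$, then
\begin{equation}\label{double}
\int_X\deg_{i,Y}\,d\mu=\frac{e_B}2=\int_Y\deg_{i,X}\,d\mu.
\end{equation}
Hence $R_i(X,Y;m,m')$ equals
$$\E\deg_B(u_1)^2-\kappa(y_m+y_{m'})e_B+\kappa^2y_m^2\,\mu(X)+\kappa^2y_{m'}^2\,\mu(Y),$$
which is admissible.

The second family makes the relation $o_i=0$ transitive. The idea goes back to the formula of Kendall and Babington Smith \cite{kbs}, which counts the cyclic triangles of a tournament from its degrees. For $\alpha\in\{-1,0,1\}^3$ let
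$$\psi(\alpha)=\sum_{j<l}\big(1+3\alpha_j\alpha_l-\one(\alpha_j=\alpha_l=0)\big).$$
Up to order and a global sign, its values are as follows:
$$\begin{array}{c|cccccc}
\alpha&(0,0,0)&(0,1,-1)&(1,1,-1)&(0,0,1)&(0,1,1)&(1,1,1)\\ \hline
\psi(\alpha)&0&0&0&2&6&12
\end{array}$$
So $\psi\geq0$, and $\psi$ vanishes on the signs of any three numbers with sum zero. It equals $2$ when exactly two entries are zero. Set
$$\Psi_i=\int_{A_0\times A_1\times A_2}\psi\big(o_i(u,v),o_i(v,w),o_i(w,u)\big)\,d\mu^{3}(u,v,w).$$
Each of the three summands of $\psi$ involves only two sides of the triangle. In a typed graph, the colors of any two sides already show whether $(u,v,w)\in A_0\times A_1\times A_2$. Thus $\Psi_i$ is the restriction of a cherry functional.

Now consider the following sum of nonnegative admissible functions:
\begin{align*}
P={}&\sum_{j=0}^2(\mu(A_j)-\kappa)^2+\Big(\sum_{m\in\M}Q_my_m\Big)^2\\
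&+\sum_{i=0}^k\Big(\Psi_i+\sum_{j=0}^2R_i(A_j,A_{j+1};\xi_i,\xi_i)+\sum_{m\colon m\xi_i\in\M}R_i(A_1,S_m;m\xi_i,\xi_i)\Big).
\end{align*}
Let $P_n=P+(x_0-1/n)^2$.

\begin{lemma}\label{typed}
(1) If $n\in N$, there is a typed graph with rational vertex weights on which $P_n=0$ and $y_{m_*}>0$.

(2) There is a positive integer $M$ such that $y_{m_*}^2\leq MP_n$ holds for all $n\notin N$ and all typed graphs.
\end{lemma}

\begin{proof}
(1) Let $(n_0,\ldots,n_k)$ be a zero of $q$ in positive integers, with $n_0=n$. A vertex $u$ consists of a type and of numbers $h_i(u)\in\{1,\ldots,n_i\}$ for $0\leq i\leq k$. Under $\mu$ these data are independent and each $h_i$ is uniform. The types have the measures
$$\mu(S_m)=\kappa\cdot m(1/n_0,\ldots,1/n_k),\qquad\mu(A_1)=\mu(A_2)=\kappa,$$
and $S_0$ receives the remaining mass. For $u\in A_j$ and $v\in A_{j+1}$ let
$$o_i(u,v)=o_i(v,u)={\rm sign}\,(h_i(v)-h_i(u)).$$
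On all other pairs let $o_i$ be $0$ if $h_i(u)=h_i(v)$, and $1$ otherwise. Then $\Psi_i=0$, and $\deg_{i,Y}$ is the constant $\mu(Y)/n_i$. Also $y_m=m(1/n_0,\ldots,1/n_k)>0$ for all $m$. So every summand of $P_n$ vanishes.

(2) Fix $n\notin N$ and a typed graph. Put $\eta=\sqrt{P_n}$, $x=(x_0,\ldots,x_k)$ and $\pi=x_0\cdots x_k$. All implied constants below depend only on $q$ and $D$. We use freely that $0\leq y_m\leq1/\kappa$.

We have $\mu(A_j)=\kappa+O(\eta)$, and in particular $y_1=1+O(\eta)$. From (\ref{double}), Cauchy--Schwarz and $R_i(A_1,S_m;m\xi_i,\xi_i)\leq\eta^2$ we get
$$\mu(A_1)\cdot\kappa y_{m\xi_i}=\mu(S_m)\cdot\kappa x_i+O(\eta).$$
So $y_{m\xi_i}=y_mx_i+O(\eta)$, and by induction $y_m=m(x)+O(\eta)$ for all $m\in\M$. In particular,
$$Q(x)=O(\eta),\qquad y_{m_*}=\pi^L+O(\eta).$$
It remains to prove $\pi^L=O(\eta)$. We assume $\pi>0$ and $\eta\leq\epsilon\pi^L$, and we reach a contradiction if the constant $\epsilon\in(0,1)$ is small enough.

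For small $\epsilon$ we have $\mu(A_j)\geq\kappa/2$. Fix $i$, normalize the measures on $A_0,A_1,A_2$, and let $T_{jl}$ be the indicator function of $o_i=0$ on $A_j\times A_l$. The bounds on $R_i(A_j,A_{j+1};\xi_i,\xi_i)$ show that the degrees of each $T_{jl}$ are within $O(\eta)$ of $x_i$ in $L^1$. These degrees are at most $1$. So the same holds for $s=\min(x_i,1)$ in place of $x_i$, and $x_i-s=O(\eta)$. Since $\Psi_i\leq\eta^2$, the second hypothesis of Lemma \ref{integer} also holds with error $O(\eta)$. As $s\geq\kappa^{k+1}\pi$ and $L=2D+14$, the lemma yields a positive integer $n_i$ with
\begin{equation}\label{near}
|x_i-1/n_i|=O\big(\eta+\sqrt\eta\,\pi^{-5}\big)=O\big(\sqrt\epsilon\,\pi^{D+2}\big).
\end{equation}

Since $\pi=O(x_i)$, it follows for small $\epsilon$ that $1/n_i\geq x_i/2$. Together with $|x_0-1/n|\leq\eta$, the estimate (\ref{near}) then gives
$$|1/n_0-1/n|=O\big(\sqrt\epsilon\,x_0^2\big)=O\big(\sqrt\epsilon/n_0^2\big).$$
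If $n\neq n_0$, the left side is at least $1/(2n_0^2)$. So $n_0=n$ for small $\epsilon$. Finally, $Q$ is Lipschitz on $[0,1/\kappa]^{k+1}$, and therefore
\begin{align*}
|q(n_0,\ldots,n_k)|&=(n_0\cdots n_k)^D\,|Q(1/n_0,\ldots,1/n_k)|\\
&=O(\pi^{-D})\cdot O\big(\sqrt\epsilon\,\pi^{D+2}\big)=O(\sqrt\epsilon).
\end{align*}
For small $\epsilon$ this integer is zero, which contradicts $n\notin N$.
\end{proof}

A general colored graph need not be typed. The next lemma supplies a penalty for this. It is essential that the penalty is linear in the distance to a typed graph.

\begin{lemma}\label{types}
There is a two-edge functional $\Theta$ with the following properties.
\begin{itemize}
\item[(1)] Every colored graph $\Gamma$ has distance at most $\Theta(\Gamma)$ from some typed graph.
\item[(2)] $\Theta$ vanishes on typed graphs with $\mu(A_0)=\mu(A_1)=\kappa$.
\end{itemize}
There is also a triangle functional with these properties.
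\end{lemma}

\begin{proof}
For $j=0,1$ let $p_j=\Prob(z_{12}=2A_j)$. In the two-edge case we set
\begin{align*}
\beta&=\Prob\big(\langle z_{12},z_{13}\rangle=0\big)+\E\,\|z_{12}-z_{23}+z_{34}-z_{41}\|^2,\\
\gamma&=(p_0-\kappa^2)^2+(p_1-\kappa^2)^2.
\end{align*}
Both are two-edge functionals; compare Example \ref{first} (1).

In the triangle case, let $\beta$ be the probability that $(z_{12},z_{13},z_{23})$ is not of the form $(X+Y,X+Z,Y+Z)$ with types $X,Y,Z$. Let $b_j(u)$ be the measure of all $v$ such that $z(u,v)$ contains the summand $A_j$. Let $b_j'(u)$ be the measure of all $v$ with $z(u,v)=2A_j$. We use the cherry functional
$$\gamma=\sum_{j=0}^1\E\Big(b_j(u_1)-\kappa-\frac{1-\kappa}\kappa\,b_j'(u_1)\Big)^2.$$
In both cases $\beta,\gamma\geq0$, and both vanish on the graphs in (2).

We first claim that there is a rational constant $\delta\in(0,1)$ such that $\beta+\gamma\leq\delta$ implies $p_0,p_1\geq\delta$. In the two-edge case this is immediate. In the triangle case, let $w_r$ be the probability that exactly $r$ of $z_{12},z_{13},z_{23}$ contain $A_j$. Then
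$$w_1\leq\beta,\qquad3\,\E b_j=w_1+2w_2+3w_3,\qquad3\,\E b_j^2=w_2+3w_3.$$
So $\E(b_j-2b_j^2)\leq\beta$. The function $b\mapsto b-2b^2$ is $3$-Lipschitz on $[0,1]$, and $\E b_j'=p_j$. Hence
$$0<\kappa-2\kappa^2\leq\beta+3\,\E|b_j-\kappa|\leq\beta+3\sqrt\gamma+3p_j/\kappa,$$
which proves the claim.

We take $\Theta=360\,\delta^{-2}(\beta+\gamma)$. If $\beta+\gamma>\delta$, then $\Theta\geq1$ and (1) is trivial. So assume $p_0,p_1\geq\delta$, and sample six independent vertices $r,r',s,s',u,v$. In the two-edge case, call the sample {\it clean} if the $z$-values of any two adjacent pairs share a type, and the alternating sum of $z$ along every four-cycle is zero. In the triangle case, call it clean if every triangle has the form described above. Pairs, triangles and cycles refer here to the six positions of the sample. A nonzero integer vector has norm at least $1$, so by a union bound the sample is clean with probability at least $1-360\beta$.

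Suppose that the sample is clean, that $z(r,r')=2A_0$, and that $z(s,s')=2A_1$. In both cases adjacent pairs share a type. So every pair at $r$ or $r'$ contains $A_0$, and every pair at $s$ or $s'$ contains $A_1$. Thus there are types $X,Y$ with
$$z(r,s)=z(r',s)=A_0+A_1,\qquad z(u,r)=X+A_0,\qquad z(v,r)=Y+A_0.$$
We show that $z(u,v)=X+Y$.

In the two-edge case, the cycle $v,r,s,r'$ gives $z(v,r')=z(v,r)$. The cycle $u,v,r',r$ then gives
$$z(u,v)=z(v,r')-z(r',r)+z(r,u)=X+Y.$$

In the triangle case, each triangle comes with an assignment of types to its three corners. Suppose that the triangle $u,r,s$ assigned $A_1$ to $r$ and $A_0$ to $s$. Then it would assign $A_0$ to $u$, because $z(u,r)$ contains $A_0$. It would also assign $A_1$ to $u$, because $z(u,s)$ contains $A_1$. This is impossible, so $z(u,s)=X+A_1$. Likewise $z(v,s)=Y+A_1$. Next, the triangle $u,v,r$ assigns $A_0$ either to $r$, or to both $u$ and $v$. So $z(u,v)\in\{X+Y,2A_0\}$. In the same way, the triangle $u,v,s$ gives $z(u,v)\in\{X+Y,2A_1\}$. Hence $z(u,v)=X+Y$.

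The two conditions on $r,r',s,s'$ hold with probability $p_0p_1\geq\delta^2$. We can therefore fix four vertices satisfying them, such that for random $u,v$ the sample fails to be clean with probability at most $360\beta/\delta^2$. Define $\tau(u)$ by $z(u,r)=\tau(u)+A_0$ where this is possible, and arbitrarily elsewhere. Replace $z(u,v)$ by $\tau(u)+\tau(v)$ everywhere and keep $o$. This gives a typed graph at distance at most $\Theta(\Gamma)$ from $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincol}]
Fix one of the two kinds of functionals. Choose $f'$ and $g$ of this kind that restrict to the admissible functions $P+x_0^2-y_{m_*}^2/M$ and $-2x_0$. On typed graphs we then have
$$f'+g/n+1/n^2=P_n-y_{m_*}^2/M.$$
Let $\Lambda$ be an integer larger than the sum of the Lipschitz constants of $f'$ and $g$. Put $f=f'+\Lambda\Theta$, with $\Theta$ from Lemma \ref{types}.

Let $n\notin N$, let $\Gamma$ be a colored graph, and let $\Gamma'$ be a typed graph at distance at most $\Theta(\Gamma)$. By Lemma \ref{typed} (2),
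$$f_n(\Gamma)\geq f'(\Gamma')+g(\Gamma')/n+1/n^2\geq0.$$
If $n\in N$, both $P_n$ and $\Theta$ vanish on the graph from Lemma \ref{typed} (1). There $f_n=-y_{m_*}^2/M<0$.
\end{proof}

\begin{remark}
A two-edge functional depends only on the mean and the covariance matrix of the vector of color degrees of a random vertex. For two colors, the possible means and variances were determined by Ahlswede and Katona \cite{ahka}. By Theorem \ref{maincol}, there is a fixed number of colors for which no algorithm decides whether such a functional is always nonnegative.
\end{remark}

\section{Multigraphs}\label{multi}

We identify the set of colors with $C=\{0,\ldots,d\}$, and fix a map $\rho\colon\R\to C$ that sends each number to a nearest color. It acts on vectors coordinatewise. For every weighted graph $W$, the map $\rho\circ W$ is a colored graph.

\begin{lemma}\label{round}
For every $\varphi\colon C^r\to\Q$ there is a polynomial $p\in\Q[z_1,\ldots,z_r]$ with $p=\varphi$ on $C^r$ and $p\geq\varphi\circ\rho$ on $\R^r$.
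\end{lemma}

\begin{proof}
Hermite interpolation in each variable gives a rational polynomial $p_0$ with $p_0=\varphi$ and $\nabla p_0=0$ on $C^r$. Let $e\geq0$ be an integer bounding its degree, and put
$$\omega(z)=(1+\|z\|^2)^e\sum_{j=1}^r\prod_{c\in C}(z_j-c)^2.$$
Within distance $1/4$ of $C^r$ we have $p_0(z)-\varphi(\rho(z))=O(\|z-\rho(z)\|^2)$, while $\omega(z)$ is at least a positive multiple of $\|z-\rho(z)\|^2$. Elsewhere, $\omega(z)$ is at least a positive multiple of $(1+\|z\|^2)^e$. So $|p_0-\varphi\circ\rho|\leq\Lambda\omega$ on $\R^r$ for a large integer $\Lambda$. Take $p=p_0+\Lambda\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ and $g$ from Theorem \ref{maincol}, of the kind that corresponds to $\K$. Apply Lemma \ref{round} to the maps that define them. In the two-edge case we use the variables $(z_{12},z_{13})$ and $(z_{12},z_{34})$, and in the triangle case $(z_{12},z_{13},z_{23})$. This produces rational quantum multigraphs $a,b$, supported in $\K$, with
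$$t(a,W)\geq f(\rho\circ W),\qquad t(b,W)\geq g(\rho\circ W)$$
for all $W$. Equality holds if $W$ takes values in $C$. Hence $t(a_n,W)\geq n^2f_n(\rho\circ W)$, which proves (1).

If $n\in N$, we obtain a weighted graph $W$ with values in $C$, rational vertex weights, and $t(a_n,W)<0$. Let $\ell$ be a common denominator of the vertex weights. Replace each vertex $u$ by $\ell\mu(u)$ copies. Join two distinct new vertices, copies of $u$ and of $v$, by $W(u,v)$ edges. The resulting loopless multigraph $G_\ell$ satisfies $t(F,G_\ell)=t(F,W)+O(1/\ell)$ for each fixed $F$. So $t(a_n,G_\ell)<0$ for large $\ell$, which proves (2).
\end{proof}

We turn to stars and matchings. Let $a$ be given by a polynomial $p(z_1,\ldots,z_r)$ whose variables are the edges of a star, or the edges of a matching.

\begin{lemma}\label{star}
Let $\Delta$ bound the degree of $p$ in each variable. Then $a$ is nonnegative if and only if $\int p\,d\nu^{\otimes r}\geq0$ for every probability measure $\nu$ on $\R$ that is supported on at most $\Delta+1$ points.
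\end{lemma}

\begin{proof}
The integral depends only on the first $\Delta$ moments of $\nu$. By Carath\'eodory's theorem, the condition therefore extends to all finitely supported $\nu$. For a matching, $t(a,W)$ is this integral, with $\nu$ the law of $W(u_1,u_2)$. For a star, it is the average over $u$ of these integrals, with $\nu$ the law of $W(u,u_1)$. So the condition is sufficient.

Conversely, a measure with rational weights is the uniform distribution on some list $(w_j)_{j\in\Z/\ell}$, with repetitions allowed. Take $V=\Z/\ell$ with the uniform measure, and $W(u,v)=w_{u+v}$. Then all the laws above equal $\nu$. Arbitrary weights follow by continuity.
\end{proof}

\begin{example}\label{horn}
The Horn form
$$h=(x_1+\cdots+x_5)^2-4(x_1x_2+x_2x_3+x_3x_4+x_4x_5+x_5x_1)$$
is nonnegative on $\R_{\geq0}^5$. It is not the sum of a positive semidefinite form and a form with nonnegative coefficients \cite{hane}. Following an idea of Laurent and Vargas \cite{lava}, we add a zero row and column to its matrix. This gives a map $\varphi\colon\{0,\ldots,5\}^2\to\Q$ that vanishes whenever an argument is $0$. Let $p$ be the polynomial from Lemma \ref{round}, and let $a$ be either $p(z_{12},z_{13})$ or $p(z_{12},z_{34})$. By Lemma \ref{star}, $a$ is nonnegative.

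To see that $a$ is not a sum of squares, put $x_0=1-x_1-\cdots-x_5$. Define a linear map from quantum multigraphs to $\R[x_1,\ldots,x_5]$ by
$$\Phi(F)=\prod_{i<j}\Big(\sum_{c=0}^5x_c\,c^{m_{ij}}\Big).$$
Then $\Phi(a)=h$. For a $k$-labeled quantum multigraph $g$, expanding the factors that belong to labeled pairs gives
$$\Phi(g^2)=\sum_w\Big(\prod_{1\leq i<j\leq k}x_{w_{ij}}\Big)g_w^2.$$
Here $w$ runs over all colorings of the labeled pairs, and the $g_w$ are polynomials.

If $a$ were a sum of squares, $h$ would be a sum of such terms. The lowest homogeneous part of each term is a monomial in $x_1,\ldots,x_5$ times a square. These parts are nonnegative on $\R^5_{\geq0}$, so they cannot cancel. Thus $h$ would be a sum of squares of linear forms and of nonnegative multiples of quadratic monomials, a contradiction.
\end{example}

\begin{proof}[Proof of Theorem \ref{class}]
The condition in Lemma \ref{star} is a first-order statement about the coefficients of $p$. So (a) implies (b) and (c), by Tarski's quantifier elimination \cite{tar}.

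Suppose that (a) fails. Some graph in $\K$ is not a matching, so $\K$ contains the path with two edges. Some graph in $\K$ is not a star, so $\K$ contains the triangle or the matching with two edges. Hence $\K$ contains one of the two classes in Theorem \ref{main}. Choosing $N$ non-recursive shows that (b) fails. Now let $N$ be the set of even positive integers. The set of real $n$ for which $n^2a+nb+1$ is nonnegative then contains all odd positive integers and no even one. This set is not semialgebraic, so (c) fails.

If all graphs in $\K$ have at most one edge, every quantum multigraph supported in $\K$ is a polynomial $p(z_{12})$. If it is nonnegative, constant weights show that $p\geq0$ on $\R$, so $p$ is a sum of squares. In all other cases, one of the two quantum multigraphs of Example \ref{horn} is supported in $\K$.
\end{proof}

Undecidability also excludes certificates of a much more general form. In the next statement, unlabeled multigraphs are multiplied by taking disjoint unions.

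\begin{corollary}\label{nocert}
Let $N$ be recursively enumerable but not recursive, and let $a_n$ be as in Theorem \ref{main}. Every sound and recursively enumerable system of certificates for nonnegativity misses infinitely many nonnegative $a_n$. In particular, infinitely many nonnegative $a_n$ satisfy no identity $(1+\sigma)a_n=\sigma'$ with sums of squares $\sigma,\sigma'$.
\end{corollary}

\begin{proof}
The certified $n$ form a recursively enumerable subset of the complement of $N$. If this subset missed only finitely many elements of the complement, then $N$ would be recursive.

An identity $(1+\sigma)a_n=\sigma'$ implies that $a_n$ is nonnegative. Once the number of squares and the multigraphs occurring in them are fixed, the existence of real coefficients for such an identity is decidable \cite{tar}. So the $n$ that admit one form a recursively enumerable set.
\end{proof}

\begin{remark}
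(1) Netzer and Thom define nonnegativity by means of graph parameters. By \cite[Theorem 3.2]{neth}, nonnegativity at their $d$-bounded parameters is equivalent to the following: for every $\epsilon>0$, adding $\epsilon$ gives, up to labels, an element of the preorder generated by the $d\pm z_{ij}$. Our $a_n$ has this property exactly when $n\notin N$.

Indeed, for $n\in N$ it fails by Theorem \ref{main} (2). For $n\notin N$, average $a_n$ over all injective labelings of its vertices by $1,\ldots,\ell$. At any $z\in[-d,d]^{\binom\ell2}$, the resulting polynomial is within $O(1/\ell)$ of the density of $a_n$ in the weighted graph with edge weights $z$ and zero diagonal. So after adding $\epsilon$ it is positive on this cube for large $\ell$, and it lies in the preorder by Schm\"udgen's theorem \cite{sch}. Thus their notion of nonnegativity is also undecidable for both classes in Theorem \ref{main}.

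(2) The number $d$ comes from a Diophantine representation of $N$ and is very large. We do not know the smallest edge multiplicity, or the smallest number of colors, at which undecidability sets in.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahka} R. Ahlswede and G. O. H. Katona, {\it Graphs with maximal number of adjacent pairs of edges}, Acta Math. Acad. Sci. Hungar. {\bf 32} (1978), 97--120.

\bibitem{brw} G. Blekherman, A. Raymond and F. Wei, {\it Undecidability of polynomial inequalities in weighted graph homomorphism densities}, arXiv:2207.12378.

\bibitem{clmw} H. Chen, Y. Lin, J. Ma and F. Wei, {\it Undecidability of polynomial inequalities in tournaments}, arXiv:2412.04972.

\bibitem{hane} M. Hall, Jr. and M. Newman, {\it Copositive and completely positive quadratic forms}, Proc. Cambridge Philos. Soc. {\bf 59} (1963), 329--339.

\bibitem{hano} H. Hatami and S. Norine, {\it Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. {\bf 24} (2011), 547--565.

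\bibitem{kbs} M. G. Kendall and B. Babington Smith, {\it On the method of paired comparisons}, Biometrika {\bf 31} (1940), 324--345.

\bibitem{lava} M. Laurent and L. F. Vargas, {\it Exactness of Parrilo's conic approximations for copositive matrices and associated low order bounds for the stability number of a graph}, Math. Oper. Res. {\bf 48} (2023).

\bibitem{lili} H. Li and X. Liu, {\it Turing universality, computability, and incompleteness in hypergraph Tur\'an theory}, arXiv:2609.04295.

\bibitem{loprob} L. Lov\'asz, {\it Graph homomorphisms: open problems}, manuscript, 2008.

\bibitem{lose} L. Lov\'asz and B. Szegedy, {\it Random graphons and a weak Positivstellensatz for graphs}, J. Graph Theory {\bf 70} (2012), 214--225.

\bibitem{mat} Yu. V. Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{neth} T. Netzer and A. Thom, {\it Positivstellens\"atze for quantum multigraphs}, arXiv preprint, October 2013.

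\bibitem{sch} K. Schm\"udgen, {\it The $K$-moment problem for compact semi-algebraic sets}, Math. Ann. {\bf 289} (1991), 203--206.

\bibitem{tar} A. Tarski, {\it A Decision Method for Elementary Algebra and Geometry}, University of California Press, 1951.

\bibitem{bag} {\it Undecidability of bag query containment and unconditional linear information inequalities}, arXiv:2612.24918.

\end{thebibliography}

\end{document}
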